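\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\begin{document}

\baselineskip=18pt

\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\pse}{\vspace{0.2cm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}

\begin{center}{\Large \bf An Exponential Second Term in Hall's Bound}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\Large \bf for the Order of a 2-Group with Given Derived Length}\end{center}

\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}

{\small We prove that a finite 2-group $G$ with $G^{(d)}\neq 1$ and $d\geq 5$ satisfies $\log_2|G|\geq 2^d+2^{\lfloor d/5\rfloor-1}$. The same bound holds for the dimension of a nilpotent Lie algebra of characteristic 2. In the earlier bounds of Hall and Mann, the term added to $2^d$ is linear in $d$.}

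\section{Introduction}

The problem of finding the smallest order of a $p$-group with given derived length goes back to Burnside [Bu]. Let $\beta_p(d)$ be the least $n$ such that some group $G$ of order $p^n$ has $G^{(d)}\neq 1$. Hall [H] proved that
$$\log_p|G^{(i)}:G^{(i+1)}|\geq 2^i+1\qquad\mbox{if}\;\;G^{(i+1)}\neq 1,\eqno(1.1)$$
which gives $\beta_p(d)\geq 2^d+d$. Mann [M] showed that equality holds in (1.1) for at most two values of $i$, and deduced
$$\beta_p(d)\geq 2^d+2d-2.\eqno(1.2)$$
For $p\geq 5$, Schneider [S1] raised this to $2^d+3d-6$, while Evans-Riley, Newman and Schneider [ENS] showed that $\beta_p(d)\leq 2^{d+1}-2$ when $d\geq 3$. There is a parallel problem for nilpotent Lie algebras, which is surveyed in [Bd]. There Bokut [Bo] obtained the lower bound $2^d+2d-1$ for $d\geq 3$, provided that the characteristic is not 2 or 3. In all these lower bounds, the term added to $2^d$ is linear in $d$.

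The prime 2 is exceptional in this subject. For every $i$, there is a Sylow 2-subgroup of a symmetric group in which (1.1) is an equality (cf.\ [S1], [S2]). Bokut's bound is false in characteristic 2, as he showed by an algebra of dimension 12 with $d=3$. Schneider's bound does not cover 2-groups, and as far as we know (1.2) is the best lower bound for $\beta_2(d)$ in the literature when $d$ is large. It has thus been unknown whether $\beta_2(d)-2^d$ grows linearly.

We show that it grows exponentially. Our main result, Theorem 4.1, is the inequality
$$\beta_2(d)\geq 2^d+2^{\lfloor d/5\rfloor-1}\qquad\mbox{for}\;\;d\geq 5,\eqno(1.3)$$
together with its analogue for nilpotent Lie algebras of characteristic 2. It is stronger than (1.2) for all $d\geq 40$. This falls short of an asymptotic formula. The Sylow 2-subgroups of the symmetric groups give $\beta_2(d)\leq 2^{d+1}-1$, and we do not decide whether $\beta_2(d)/2^d$ tends to 1.

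The earlier arguments gain a bounded amount at each term of the derived series. In our argument the gains multiply. A group whose order is close to Hall's bound has a long uniserial section on which a late term of the derived series acts nontrivially. Each term of the derived series before it yields a graded Lie algebra of weighted shift operators. We prove that a homogeneous component of dimension at least two in one of these algebras forces two such components in the algebra that comes four terms earlier.

Several of our tools are borrowed. The linear forms attached to the steps of a uniserial section are the two-step centralizers of Blackburn [Bl] in dual form. Normalizing a basis by an element outside all of these centralizers is standard in the theory of maximal class. Our passage to every second basis vector is akin to the deflation of Caranti, Mattarei and Newman [CMN], and the Lie subring generated by the leading terms of $G^{(i)}$ was used in [S1]. The new ingredient is Lemma 3.3.

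In all that follows, $\F$ is an infinite field of characteristic 2, and vector spaces are finite-dimensional over $\F$ unless we say otherwise. Operators act on the right. For linear forms $\alpha,\beta$ on a space $V$, we define a linear form $\alpha\wedge\beta$ on $\Lambda^2V$ by
$$(\alpha\wedge\beta)(y\wedge z)=\alpha(y)\beta(z)+\alpha(z)\beta(y).\eqno(1.4)$$
It is zero exactly when $\alpha$ and $\beta$ are linearly dependent. The derived series and the lower central series of a group $G$ are indexed so that $G^{(0)}=\gm_1(G)=G$. We use the standard inclusions $[\gm_i(G),\gm_j(G)]\subset\gm_{i+j}(G)$ and $G^{(i)}\subset\gm_{2^i}(G)$ without comment.

Section 2 introduces the modules that we need, Section 3 contains the doubling argument, and Section 4 applies it to groups and Lie algebras.

\section{Threads}

This section sets up the modules that arise from uniserial sections, and two operations on them.
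\psp

{\bf Definition 2.1}. Let $V$ be a vector space. A {\it thread of length} $N$ over $V$ is a space $M$ with a basis $e_0,\ldots,e_N$, on which the elements of $V$ act by
$$e_iy=v_i(y)e_{i+1}\quad(0\leq i<N),\qquad e_Ny=0\qquad\mbox{for}\;\;y\in V,\eqno(2.1)$$
where $v_0,\ldots,v_{N-1}\in V^{\ast}$ are nonzero. We call the forms $v_i$ the {\it letters} of $M$. Let
$$\g(M)=\bigoplus_{n\geq 1}\g(M)_n\subset\mbox{End}\:M\eqno(2.2)$$
be the Lie algebra generated by these operators, where $\g(M)_n$ raises indices by $n$. A degree $n$ is called {\it wide for} $M$ if $\dim\g(M)_n\geq 2$. Set
$$D_0(M)=\g(M)_1,\qquad D_{j+1}(M)=[D_j(M),D_j(M)]\subset\g(M)_{2^{j+1}}.\eqno(2.3)$$
A thread of length $2^k$ is called {\it extremal} if $D_k(M)\neq\{0\}$.
\psp

For an operator $U$ of degree $n$, we define scalars $U(b)$ by $e_bU=U(b)e_{b+n}$. We also write $y$ for the operator given by $y\in V$. Then
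$$[U,y](b)=U(b)v_{b+n}(y)+U(b+1)v_b(y)\qquad\mbox{for}\;\;0\leq b<N-n.\eqno(2.4)$$
Since $\F$ is infinite, there is an $x\in V$ on which no letter vanishes. Rescaling the basis, we can arrange that
$$v_i(x)=1\qquad\mbox{for all}\;\;i.\eqno(2.5)$$
After this normalization, proportional letters are equal.

For $0\leq s<t\leq N$, the {\it section} $M[s,t]$ is the thread
$$M[s,t]=\mbox{span}\,\{e_i\mid i\geq s\}/\mbox{span}\,\{e_i\mid i>t\},\eqno(2.6)$$
whose letters are $v_s,\ldots,v_{t-1}$. If $N$ is even, we let $M'$ be the span of $e_0,e_2,\ldots,e_N$, and let $y\wedge z\in\Lambda^2V$ act on it as $[y,z]$. Thus
$$e_{2i}(y\wedge z)=(v_{2i}\wedge v_{2i+1})(y\wedge z)\,e_{2i+2}.\eqno(2.7)$$
When all the forms $v_{2i}\wedge v_{2i+1}$ are nonzero, $M'$ is a thread of length $N/2$ over $\Lambda^2V$. We call it the {\it derived thread}, and denote the $j$th iterate by $M^{(j)}$. Clearly $M[2s,2t]'=M'[s,t]$.
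\psp

{\bf Lemma 2.2}. {\it Let $M$ be a thread.}

(a) {\it A degree that is wide for a section of $M$ is wide for $M$.}

(b) {\it Suppose that $M'$ is a thread. Every element of $\g(M')_n$ is the restriction of an element of $\g(M)_{2n}$. Hence, if $n$ is wide for $M'$, then $2n$ is wide for $M$.}

(c) {\it If $M$ is extremal of length $2^k$, then all its sections $M[2^ji,2^j(i+1)]$ are extremal. If also $k\geq 1$, then $M'$ is an extremal thread.}
\psp

{\it Proof}. The Lie algebra of a section is a graded quotient of $\g(M)$, which gives (a). The algebra $\g(M')$ is generated by the restrictions of the elements of $\g(M)_2$. This gives (b), and shows that $D_j(M')$ consists of the restrictions of the elements of $D_{j+1}(M)$.

The space $D_k(M)$ lies in the span of the products of $2^{k-j}$ elements of $D_j(M)$. If such a product does not kill $e_0$, then $D_j(M)$ kills none of the vectors $e_{2^ji}$ with $0\leq i<2^{k-j}$. This is the first assertion of (c). For $j=1$ it says that $M'$ is a thread, and $D_{k-1}(M')\neq\{0\}$ because $e_0D_k(M)\neq\{0\}$.$\qquad\Box$
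\psp

{\bf Example}. Let $\xi_0,\ldots,\xi_k$ be linearly independent forms, and let $2^{\nu(i)}$ be the largest power of 2 dividing $i$. Consider the thread of length $2^k$ with $v_i=\xi_{\nu(i+1)}$. Its letters are
$$\xi_0,\;\xi_1,\;\xi_0,\;\xi_2,\;\xi_0,\;\xi_1,\;\xi_0,\;\xi_3,\;\ldots\;.\eqno(2.8)$$
Its derived thread has the same shape, with the independent forms $\xi_0\wedge\xi_1,\ldots,\xi_0\wedge\xi_k$ in place of $\xi_0,\ldots,\xi_k$. By induction on $k$, the thread is extremal.

\section{Wide Degrees}

The purpose of this section is to count the wide degrees of an extremal thread.
\psp

{\bf Theorem 3.1}. {\it An extremal thread of length $2^k$ with $k\geq 4$ has at least $2^{\lfloor k/4\rfloor-1}$ wide degrees.}
\psp

The proof rests on two lemmas about a wide degree whose neighbours are not wide. We first fix the setting for them.

Let $M$ be a thread of even length $N$ over $V$, normalized by (2.5), such that $M'$ is a thread. Write $\g=\g(M)$. Let $r\geq 16$ and $m\geq 4$ be even integers with $2r<N$, and assume that
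$$\begin{array}{l}m/2\;\mbox{is wide for}\;M[r,N-r]',\\ \mbox{none of}\;m-2,\;m-1,\;m+1\;\mbox{is wide for}\;M.\end{array}\eqno(3.1)$$
The margin $r$ serves only to keep our indices away from the ends of $M$. By Lemma 2.2, $m$ is wide for $M$. So we can write
$$\g_{m-2}=\F A_0,\qquad\g_{m-1}=\F A,\qquad\g_{m+1}=\F Q\eqno(3.2)$$
with $A_0\neq 0$ and $A\neq 0$. Define $\eta,\lm_b\in V^{\ast}$ and $\Theta\in V^{\ast}\otimes V^{\ast}$ by
$$[A_0,y]=\eta(y)A,\qquad[A,y](b)=\lm_b(y),\qquad[[A,y],z]=\Theta(y,z)Q,\eqno(3.3)$$
where $0\leq b\leq N-m$, and where we take $\Theta=0$ if $Q=0$. Set
$$W=\mbox{span}\,\{\lm_b\mid 0\leq b\leq N-m\},\qquad f_b=A(b),\qquad g_b=Q(b),\qquad w_b=v_{b+m-1}.\eqno(3.4)$$
Rescaling the basis of $M$ does not change $W$. Applying (2.4) to $A$, to $[A,y]$ and to $A_0$, we obtain
$$\lm_b=f_bw_b+f_{b+1}v_b,\eqno(3.5)$$
$$\lm_b\otimes w_{b+1}+\lm_{b+1}\otimes v_b=g_b\Theta,\eqno(3.6)$$
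$$f_b\eta\in\F w_{b-1}+\F v_b.\eqno(3.7)$$
Moreover, the Jacobi identity gives
$$[A_0,[y,z]](b)=(\eta\wedge\lm_b)(y\wedge z).\eqno(3.8)$$
An index $b$ with $0\leq b<N-m$ is called a {\it break} if $g_b\neq 0$.
\psp

{\bf Lemma 3.2}. {\it Assume} (3.1).

(a) {\it We have $Q\neq 0$, $\dim W=2$ and $\eta\notin W$, and all the $\lm_b$ are nonzero. If $b$ is a break, then $\lm_b$ and $\lm_{b+1}$ are linearly independent. If $b$ is not a break, then}
$$\lm_{b+1}=\lm_b,\qquad w_{b+1}=v_b.\eqno(3.9)$$
{\it There is a break $b_0$ with $r\leq b_0<N-m-r$.}

(b) {\it Suppose that $[Q,y]=\om(y)Q_1$ for all $y\in V$, where $\om\in V^{\ast}$ and $Q_1$ is an operator of degree $m+2$. Then $\om\notin W$.}
\psp

{\it Proof}. (a) By Lemma 2.2(b), the space $\g(M')_{m/2}$ consists of restrictions of elements of $[A_0,\g_2]$. Hence (3.1) and (3.8) give
$$\dim\mbox{span}\,\{\eta\wedge\lm_b\mid b\;\mbox{even},\;r\leq b\leq N-m-r\}\geq 2.\eqno(3.10)$$
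In particular, $\dim W\geq 2$.

Let $T$ be the smallest subspace of $V^{\ast}$ such that $\Theta\in T\otimes V^{\ast}$. Evaluate the second tensor factor of (3.6) at $x$. We find that $\lm_b\equiv\lm_{b+1}$ modulo $T$ for every $b$, and that $\lm_b=\lm_{b+1}$ when $b$ is not a break. By (3.10), there is a break $b_0$ in the stated range, $Q\neq 0$ and $T\neq\{0\}$.

Let $b$ be any break. Then $T\subset\F\lm_b+\F\lm_{b+1}$ by (3.6). Consequently
$$W\subset\F\lm_b+T\subset\F\lm_b+\F\lm_{b+1}.\eqno(3.11)$$
Thus $\dim W=2$, and $\lm_b,\lm_{b+1}$ form a basis of $W$. The sequence $(\lm_b)$ changes only at breaks, so none of its terms is zero. The second equation in (3.9) now follows from (3.6). Finally, $\eta\in W$ would imply $\dim(\eta\wedge W)\leq 1$, contrary to (3.10).
\pse

(b) Applying (2.4) to $Q$, we get
$$g_bw_{b+2}+g_{b+1}v_b=Q_1(b)\om.\eqno(3.12)$$
We record three facts about the letters next to a break.

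Suppose that $b$ and $b+1$ are both breaks. Reduce the first tensor factor in (3.6) modulo $\F\lm_{b+1}$, once for the index $b$ and once for $b+1$. The image of $\Theta$ is then a nonzero multiple of the image of $\lm_b\otimes w_{b+1}$, and also of the image of $\lm_{b+2}\otimes v_{b+1}$. These images are nonzero by (a), so $w_{b+1}=v_{b+1}$. Together with (3.5), this gives
$$w_{b+1}=v_{b+1}\in\F\lm_{b+1}\qquad\mbox{if}\;b\;\mbox{and}\;b+1\;\mbox{are breaks}.\eqno(3.13)$$
Next, (3.9) and (3.12) give
$$v_{b+1}=w_{b+2}\in\F\om\qquad\mbox{if}\;b\;\mbox{is a break and}\;b+1\;\mbox{is not},\eqno(3.14)$$
$$w_b=v_{b-1}\in\F\om\qquad\mbox{if}\;b\;\mbox{is a break and}\;b-1\;\mbox{is not}.\eqno(3.15)$$

Assume that $\om\in W$. Let $b$ be a break with $|b-b_0|\leq 1$. By (3.13)--(3.15), both $w_b$ and $v_{b+1}$ lie in $W$. Since $\eta\notin W$, relation (3.7) at $b+1$ forces $f_{b+1}=0$. No two consecutive $f_i$ vanish, by (3.5) and (a). Hence neither $b_0-1$ nor $b_0+1$ is a break. Now (3.5), (3.14) and (3.15) yield
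$$\lm_{b_0}=f_{b_0}w_{b_0}\in\F\om,\qquad\lm_{b_0+1}=f_{b_0+2}v_{b_0+1}\in\F\om.\eqno(3.16)$$
This contradicts the linear independence of $\lm_{b_0}$ and $\lm_{b_0+1}$.$\qquad\Box$
\psp

The next lemma says that a wide degree inherited from the second derived thread is never isolated.
\psp

{\bf Lemma 3.3}. {\it Let $M$ be a thread whose length $N>64$ is divisible by $8$ and whose sections $M[8i,8i+8]$ are all extremal. Let $m\geq 8$ be divisible by $4$, and suppose that $m/4$ is wide for $M[32,N-32]^{(2)}$. Then some degree $n$ with $0<|n-m|\leq 4$ is wide for $M$.}
\psp

{\it Proof}. By Lemma 2.2(c), $M'$ and $M^{(2)}$ are threads. Suppose that the conclusion is false. Then (3.1) holds with $r=32$, by Lemma 2.2(b), and we use the notation introduced after it.

Put $Q_0=Q$. Since $\g_{m+2}$, $\g_{m+3}$ and $\g_{m+4}$ have dimension at most one, there are nonzero forms $\om_i$ and operators $Q_{i+1}\in\g_{m+2+i}$ such that
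$$[Q_i,y]=\om_i(y)Q_{i+1}\qquad\mbox{for}\;\;y\in V,\;\;i=0,1,2.\eqno(3.17)$$
If $[Q_i,V]=\{0\}$, we take $Q_{i+1}=0$ and any nonzero form as $\om_i$. We choose the element $x$ in (2.5) outside the kernels of the $\om_i$, and rescale $Q_1,Q_2,Q_3$ so that $\om_i(x)=1$. Then (2.4) gives
$$Q_i(b)w_{b+2+i}+Q_i(b+1)v_b=Q_{i+1}(b)\om_i,\qquad Q_{i+1}(b)=Q_i(b)+Q_i(b+1).\eqno(3.18)$$
Write $\om=\om_0$. By Lemma 3.2(b),
$$\om\notin W,\eqno(3.19)$$
and the letters in (3.14) and (3.15) are now equal to $\om$. Let $b_0$ be the break provided by Lemma 3.2(a). All the indices used in Steps 1--3 lie within distance 20 of $b_0$, so the formulas above apply to them.
\psp

{\it Step 1}. Let $b$ be a break with $|b-b_0|\leq 16$. Then
$$f_{b+1}\neq 0,\quad f_{b+2}=0\qquad\mbox{if}\;b+1\;\mbox{is not a break},\eqno(3.20)$$
$$f_{b+1}\neq 0,\quad f_b=0,\quad w_{b-1}=v_b\qquad\mbox{if}\;b-1\;\mbox{is not a break},\eqno(3.21)$$
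and in all cases
$$v_b\in\F\lm_b,\qquad w_{b+1}\in\F\lm_{b+1}.\eqno(3.22)$$
\pse

Suppose that $b+1$ is not a break. By (3.5), (3.9) and (3.14),
$$f_{b+1}w_{b+1}+f_{b+2}\om=\lm_{b+1}=\lm_{b+2}=f_{b+2}\om+f_{b+3}v_{b+2}.\eqno(3.23)$$
So $f_{b+1}\neq 0$ by (3.19), and $w_{b+1}=v_{b+2}$. By (3.13) and (3.15), the letter $w_b$ lies in $\F\lm_b$ or equals $\om$. Hence (3.7) at $b+1$ shows that $\eta\in\F\lm_b+\F\om$.

If $f_{b+2}\neq 0$, then (3.7) at $b+2$ shows that $w_{b+1}$ is proportional to $\eta$. By (3.23) and (3.19), we would have
$$\lm_{b+1}\in(\F\lm_b+\F\om)\cap W=\F\lm_b,\eqno(3.24)$$
which is false at a break. This proves (3.20), and (3.23) now gives $w_{b+1}\in\F\lm_{b+1}$.

Suppose that $b-1$ is not a break. This time (3.5), (3.9) and (3.15) give
$$f_{b-1}w_{b-1}+f_b\om=\lm_{b-1}=\lm_b=f_b\om+f_{b+1}v_b.\eqno(3.25)$$
So $f_{b+1}\neq 0$ and $w_{b-1}=v_b$. By (3.7) at $b+1$, together with (3.13) and (3.14), we have $\eta\in\F\om+\F\lm_{b+1}$. If $f_b\neq 0$, then (3.7) at $b$ makes $v_b$ proportional to $\eta$. Then $\lm_b\in(\F\om+\F\lm_{b+1})\cap W=\F\lm_{b+1}$, which is again false. This proves (3.21), and (3.25) gives $v_b\in\F\lm_b$.

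The remaining cases of (3.22) are contained in (3.13).
\psp

{\it Step 2}. A break within distance 12 of $b_0$ is not adjacent to another break.
\pse

Consider two adjacent breaks $b$ and $b+1$ within distance 16 of $b_0$. By (3.22), the left-hand side of (3.12) lies in $W$. Both sides therefore vanish, by (3.19). Hence $Q_1(b)=0$, $g_b=g_{b+1}$ and $w_{b+2}=v_b$. Comparing (3.6) at $b$ and at $b+1$, and using (3.13), we obtain
$$Q_1(b)=0,\qquad\lm_b=\lm_{b+2}.\eqno(3.26)$$

Suppose that the assertion of Step 2 fails. Take the maximal run of consecutive breaks that contains the break in question.
\pse

{\it Case 1}. The run has at least four terms.

Choose four consecutive terms $b,\ldots,b+3$ that include the given break. By (3.13), the letters $w_{b+1},w_{b+2},v_{b+2},v_{b+3}$ lie in $W$. Since $\eta\notin W$, (3.7) gives $f_{b+2}=f_{b+3}=0$. Thus $\lm_{b+2}=0$, contrary to Lemma 3.2(a).
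\pse

{\it Case 2}. The run is $b,\;b+1,\;b+2$.

By (3.18) and (3.26),
$$Q_1(b-1)=g_b\neq 0,\qquad Q_1(b)=Q_1(b+1)=0,\qquad Q_1(b+2)=g_{b+2}\neq 0.\eqno(3.27)$$
Apply the first equation in (3.18) with $i=1$ at $b-1$ and at $b+1$. We get $w_{b+2}=\om_1=v_{b+1}$. But these two letters are linearly independent, by (3.22) for the break $b+1$.
\pse

{\it Case 3}. The run is $b,\;b+1$.

Here $f_b=f_{b+3}=0$ by (3.20) and (3.21). Evaluating $\lm_b=\lm_{b+2}$ at $x$ gives $f_{b+1}=f_{b+2}$. By (3.5) and (3.13), $\lm_{b+1}=(f_{b+1}+f_{b+2})v_{b+1}=0$, contrary to Lemma 3.2(a).
\psp

{\it Step 3}. We have
$$\eta\in\F\om,\qquad\om_1\in W,\qquad\om_2=\om.\eqno(3.28)$$
\pse

Suppose first that $b_0,b_0-2,\ldots,b_0-12$ are all breaks. By Step 2, (3.14), (3.15) and (3.22), the fifteen letters $v_{b_0-13},\ldots,v_{b_0+1}$ alternate between $\om$ and elements of $W$. They include the eight letters of some section $S=M[8i,8i+8]$. All four letters of $S'$ then lie in the two-dimensional space $\om\wedge W$. Therefore $\dim D_0(S')\leq 2$, $\dim D_1(S')\leq 1$ and $D_2(S')=\{0\}$. This contradicts Lemma 2.2(c), because $S$ is extremal.

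Hence there is a break $b$ with $b_0-10\leq b\leq b_0$ such that $b-2$ is not a break. By Step 2, neither $b-1$ nor $b+1$ is a break. Thus $w_b=v_{b+1}=\om$ and $f_{b+1}\neq 0$, and (3.7) gives $\eta\in\F\om$. The second equation in (3.18) gives
$$Q_1(b-2)=0,\qquad Q_1(b-1)=g_b,\qquad Q_2(b-2)=g_b,\qquad Q_2(b-1)=0.\eqno(3.29)$$
Now apply the first equation in (3.18) at $b-2$. For $i=1$, using (3.9), (3.21) and (3.22), we find
$$\om_1=v_{b-2}=w_{b-1}=v_b\in W.\eqno(3.30)$$
For $i=2$, using (3.14), we find $\om_2=w_{b+2}=\om$.
\psp

{\it Step 4}. The relations (3.28) contradict Lemma 3.2 for the thread $M'$.
\pse

The degrees $m-4$, $m-2$ and $m+2$ are not wide for $M$. By Lemma 2.2(b), the degrees $m/2-2$, $m/2-1$ and $m/2+1$ are not wide for $M'$. So (3.1) holds with $(M,m,r)$ replaced by $(M',m/2,16)$. Let $\widetilde{A}$, $\widetilde{Q}$ and $\widetilde{W}$ be the objects that correspond to $A$, $Q$ and $W$. By Lemma 3.2(a), $\widetilde{Q}\neq 0$ and $\dim\widetilde{W}=2$.

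We have $\g_{m-2}=\F A_0$ and $\g_{m+2}=\F Q_1$. By Lemma 2.2(b), we may therefore take $\widetilde{A}$ and $\widetilde{Q}$ to be the restrictions of $A_0$ and $Q_1$ to $M'$. Equation (3.8) shows that $\widetilde{W}\subset\eta\wedge W$. Comparing dimensions and using (3.28), we get
$$\widetilde{W}=\om\wedge W.\eqno(3.31)$$
On the other hand, (3.17) and the Jacobi identity give
$$[Q_1,[y,z]]=(\om_1\wedge\om_2)(y\wedge z)\,Q_3\qquad\mbox{for}\;\;y,z\in V.\eqno(3.32)$$
Restrict this equation to $M'$. Lemma 3.2(b) then says that $\om_1\wedge\om_2\notin\widetilde{W}$. But $\om_1\wedge\om_2\in\om\wedge W$ by (3.28). This contradiction proves the lemma.$\qquad\Box$
\psp

{\it Proof of Theorem 3.1}. Let $M$ be the given thread and put $t=\lfloor k/4\rfloor-1$. By Lemma 2.2(a) and (c), we may replace $M$ by $M[0,16^{t+1}]$. For $0\leq i\leq t$, the thread $M_i=M^{(4t-4i)}$ is then extremal of length $16^{i+1}$. Define
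$$a_0=4,\qquad a_{i+1}=16a_i-32,\qquad X_i=M_i[a_i,\,16^{i+1}-a_i].\eqno(3.33)$$
These sections are defined because $4\leq a_i\leq 4\cdot 16^i$. We show by induction that $X_i$ has at least $2^i$ wide degrees.

The thread $X_0$ has the extremal section $M_0[4,6]$, whose two letters are linearly independent. So the degree 1 is wide for $X_0$.

Let $i<t$, and let $Y$ be the section of $X_{i+1}$ obtained by removing 32 letters at each end. By (3.33), $Y^{(4)}=X_i$. Suppose that $n$ is wide for $X_i$. By Lemma 2.2, the degree $4n$ is wide for $Y^{(2)}$, and $16n$ is wide for $X_{i+1}$. Since $a_{i+1}$ is divisible by 8, Lemma 2.2(c) shows that $X_{i+1}$ satisfies the hypotheses of Lemma 3.3 with $m=16n$. Hence the interval $[16n-4,16n+4]$ contains at least two degrees that are wide for $X_{i+1}$. These intervals are disjoint for different $n$, which completes the induction.

As $X_t$ is a section of $M$, the theorem follows from Lemma 2.2(a).$\qquad\Box$

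\section{Groups and Lie Algebras}

We now find a long extremal thread in any group or Lie algebra whose size is close to Hall's bound. This yields our main theorem.
\psp

{\bf Theorem 4.1}. {\it Let $d\geq 5$.}

(a) {\it If $G$ is a finite $2$-group with $G^{(d)}\neq 1$, then}
$$\log_2|G|\geq 2^d+2^{\lfloor d/5\rfloor-1}.\eqno(4.1)$$

(b) {\it If $L$ is a finite-dimensional nilpotent Lie algebra over any field of characteristic $2$ and $L^{(d)}\neq\{0\}$, then}
$$\dim L\geq 2^d+2^{\lfloor d/5\rfloor-1}.\eqno(4.2)$$
\psp

Theorem 3.1 enters through the following lemma.
\psp

{\bf Lemma 4.2}. {\it Let $N_0$ be a normal subgroup of a finite $2$-group $G$, and put $N_{j+1}=[N_j,G]$. Suppose that, for some $k\geq 4$,}
$$|N_j:N_{j+1}|=2\quad\mbox{\it for}\;\;0<j<2^k,\qquad[N_0,G^{(k)}]\not\subset N_{2^k+1}.\eqno(4.3)$$
{\it Then at least $2^{\lfloor k/4\rfloor-1}$ of the factors $\gm_n(G)/\gm_{n+1}(G)$ are noncyclic.}
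\psp

{\it Proof}. Group commutators make $\bigoplus_n\gm_n(G)/\gm_{n+1}(G)$ a graded Lie ring generated in degree one. Since $[N_j,\gm_n(G)]\subset N_{j+n}$, they also make $\bigoplus_jN_j/N_{j+1}$ a graded module over it. Tensoring with $\F$ over $\mathbb{Z}$, we obtain a graded Lie algebra $K=\bigoplus_nK_n$ and a graded module $E=\bigoplus_jE_j$.

Define $C_0=K_1$ and $C_{j+1}=[C_j,C_j]$. By induction on $j$, the space $C_j$ is spanned by the image of $G^{(j)}$ in $K_{2^j}$. The group $N_{2^k}/N_{2^k+1}$ is a quotient of $(N_{2^k-1}/N_{2^k})\otimes(G/\gm_2(G))$. It is therefore elementary abelian and embeds in $E_{2^k}$. So (4.3) provides $e_0\in E_0$ with $e_0C_k\neq\{0\}$.

Choose a hyperplane $H$ of $E_{2^k}$ that does not contain $e_0C_k$, and form the $K$-module
$$M=\Big(\F e_0\oplus\bigoplus_{j\geq 1}E_j\Big)\Big/\Big(H\oplus\bigoplus_{j>2^k}E_j\Big).\eqno(4.4)$$
Its components in the degrees $0,\ldots,2^k$ are one-dimensional, and $C_k$ acts nontrivially on it. In particular, $K_1$ kills none of the components below the last. Thus $M$ is an extremal thread of length $2^k$ over $K_1$.

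The algebra $\g(M)$ is a graded quotient of $K$. By Theorem 3.1, we have $\dim K_n\geq 2$ for at least $2^{\lfloor k/4\rfloor-1}$ values of $n$.$\qquad\Box$
\psp

{\it Proof of Theorem 4.1}. (a) Write $\gm_j=\gm_j(G)$ and set
$$s=\lfloor d/5\rfloor,\qquad k=4s,\qquad h=2^{d-k}\geq 2^s,\qquad J=G^{(k)}.\eqno(4.5)$$
Suppose that $\log_2|G|<2^d+2^{s-1}$.

We have $\gm_h(J)\supset J^{(d-k)}=G^{(d)}\neq 1$. So, for $1\leq i\leq h$, there is a largest integer $\ell_i$ with $\gm_i(J)\subset\gm_{\ell_i}$. Since $J\subset\gm_{2^k}$, we have $\ell_1\geq 2^k$ and $\ell_{i+1}\geq\ell_i+2^k$. The lower central series decreases strictly until it reaches 1. Hence
$$n_i:=\log_2|\gm_{\ell_i}:\gm_{\ell_{i+1}}|\geq\ell_{i+1}-\ell_i\geq 2^k\qquad\mbox{for}\;\;1\leq i<h,\eqno(4.6)$$
and
$$\log_2|G|\geq(\ell_1-1)+\sum_{i=1}^{h-1}n_i+1\geq 2^d+\sum_{i=1}^{h-1}(n_i-2^k).\eqno(4.7)$$

As $h-1\geq 2^{s-1}$, our supposition forces $n_i=2^k$ for some $i$. For this $i$, we have $\ell_{i+1}=\ell_i+2^k$, and the factors $\gm_j/\gm_{j+1}$ with $\ell_i\leq j<\ell_{i+1}$ all have order 2. Furthermore,
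$$[\gm_{\ell_i},J]\supset\gm_{i+1}(J),\qquad\gm_{i+1}(J)\not\subset\gm_{\ell_i+2^k+1}.\eqno(4.8)$$
So Lemma 4.2 applies to $N_0=\gm_{\ell_i}$. It shows that at least $2^{s-1}$ lower central factors of $G$ have order at least 4. There are at least $2^d$ nontrivial lower central factors, because $\gm_{2^d}\supset G^{(d)}\neq 1$. Therefore $\log_2|G|\geq 2^d+2^{s-1}$, a contradiction.
\pse

(b) Extension of scalars changes neither the dimension nor the derived length, so we may take the ground field to be $\F$. The proofs of Lemma 4.2 and of (a) now apply with ideals in place of normal subgroups and dimensions in place of the logarithms of orders. No tensoring is needed, and ``noncyclic'' becomes ``of dimension at least two.''$\qquad\Box$
\psp

Lemma 4.2 also shows that equality in (1.1) at a single place is paid for elsewhere in the group.
\psp

{\bf Corollary 4.3}. {\it Let $G$ be a finite $2$-group and let $k\geq 4$. If $G^{(k+1)}\neq 1$ and $\log_2|G^{(k)}:G^{(k+1)}|=2^k+1$, then at least $2^{\lfloor k/4\rfloor-1}$ lower central factors of $G$ are noncyclic.}
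\psp

{\it Proof}. We use the two cases distinguished in [S1] and [S2]. Put $N_0=G^{(k)}$ and $N_{j+1}=[N_j,G]$. This series decreases strictly until it reaches 1, and $G^{(k+1)}\subset N_{2^k}$.

Suppose that $|N_0:N_1|\geq 4$. Counting factors, we find that $G^{(k+1)}=N_{2^k}$ and that $|N_j:N_{j+1}|=2$ for $0<j<2^k$. So (4.3) holds.

Suppose that $|N_0:N_1|=2$. Since $N_0/N_1$ is cyclic, $G^{(k+1)}=[N_1,G^{(k)}]\subset N_{2^k+1}$. Counting factors, we find that $G^{(k+1)}=N_{2^k+1}$ and that $|N_j:N_{j+1}|=2$ for $0\leq j\leq 2^k$. So (4.3) holds for the series that starts at $N_1$.

In both cases Lemma 4.2 gives the result.$\qquad\Box$
\psp

{\bf Remark 4.4}. We do not claim that the exponent $d/5$ is optimal. If the number of wide degrees in Theorem 3.1 were shown to be at least a constant times $2^{\theta k}$, the proof of Theorem 4.1 would give a second term of order $2^{\theta d/(1+\theta)}$. Since $\theta\leq 1$, this argument alone cannot change the leading coefficient in (4.1).

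\vspace{1cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[Bl]}] N. Blackburn, On a special class of $p$-groups, {\it Acta Math.} {\bf 100} (1958), 45--92.

\item[{[Bo]}] L. A. Bokut, On nilpotent Lie algebras, {\it Algebra i Logika} {\bf 10} (1971), 135--168.

\item[{[Bd]}] D. Burde, Derived length and nildecomposable Lie algebras, arXiv:1212.3113.

\item[{[Bu]}] W. Burnside, On some properties of groups whose orders are powers of primes, {\it Proc. London Math. Soc.} (2) {\bf 11} (1913), 225--245.

\item[{[CMN]}] A. Caranti, S. Mattarei and M. F. Newman, Graded Lie algebras of maximal class, {\it Trans. Amer. Math. Soc.} {\bf 349} (1997), 4021--4051.

\item[{[ENS]}] S. Evans-Riley, M. F. Newman and C. Schneider, On the soluble length of groups with prime-power order, {\it Bull. Austral. Math. Soc.} {\bf 59} (1999), 343--346.

\item[{[H]}] P. Hall, A contribution to the theory of groups of prime-power order, {\it Proc. London Math. Soc.} (2) {\bf 36} (1934), 29--95.

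\item[{[M]}] A. Mann, The derived length of $p$-groups, {\it J. Algebra} {\bf 224} (2000), 263--267.

\item[{[S1]}] C. Schneider, The derived series of a finite $p$-group, {\it J. Algebra} {\bf 307} (2007), 136--152; arXiv:math/0510220.

\item[{[S2]}] C. Schneider, Small derived quotients in finite $p$-groups, arXiv:math/0510223.

\end{description}
\end{document}
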